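\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ti}{\mathrm i}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Correlation functions and magnetizations]
{Correlation functions and magnetizations\\ of the supersymmetric XYZ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hagendorf and Rosengren expressed the nearest-neighbour correlation functions of the periodic supersymmetric XYZ chain of odd length through Painlev\'e VI tau functions, assuming an unproved property of the $Q$-operator. We prove their formula unconditionally, and obtain similar formulas for the three magnetizations. We then establish the infinite-lattice limit, with optimal two-sided bounds on the finite-length correction for all lengths and couplings, and a scaling limit governed by Painlev\'e III.
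\end{abstract}

\maketitle

\section{Introduction}

The XYZ spin chain is called supersymmetric when its couplings satisfy
\begin{equation}\label{jss}
J_xJ_y+J_xJ_z+J_yJ_z=0,\qquad J_x+J_y+J_z>0.
\end{equation}
For periodic chains of odd length $L=2n+1$, the ground-state energy is then exactly $-L(J_x+J_y+J_z)/2$. This was conjectured by Stroganov \cite{st} and proved by Hagendorf and Li\'enardy \cite{hl}, using the lattice supersymmetry found in \cite{hf}. Bazhanov and Mangazeev \cite{bm,bm1,mb} discovered that the model is tied to two sequences of polynomials, $s_n$ and $\bar s_n$. Their conjecture that these are tau functions of Painlev\'e VI was proved by Rosengren \cite{r}.

Extending Stroganov's work on the XXZ case \cite{st2}, Hagendorf and Rosengren \cite{hr} found an expression for the nearest-neighbour correlation functions in terms of $s_n$ and $\bar s_n$. They verified it for $L\leq 11$. For general $L$, their proof needs the assumption that Baxter's $TQ$-relation has a solution that is analytic in the crossing parameter $\eta$ near $\pi/3$. They also left open a rigorous derivation of the infinite-lattice limit, the finite-size one-point functions and the scaling limit.

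The present paper settles these questions. Our main result, Theorem \ref{mt}, gives the formula of \cite{hr} with no assumption, together with exact formulas for the magnetizations. The finite-size magnetization was studied by exact diagonalization in \cite{fh1}; see also \cite{fh2} for related conjectures involving $s_n$. Theorem \ref{ilt} determines the finite-length correction up to a factor between $1/9$ and $1/2\pi$, and Theorem \ref{slt} gives the scaling limit. As a by-product, we prove the normalization-independent part of three conjectures from \cite{mb}. The earlier work \cite{bh,zj} on these depends on a conjecture about the inhomogeneous eight-vertex model.

We bypass the assumption of \cite{hr} rather than prove it. In \S\ref{sus}, we attach a supercharge to every binary cubic form and deduce a closed system of differential equations for the magnetizations. It is a lattice counterpart of the $tt^*$ equations of Cecotti and Vafa \cite{cv}. It also has the form of the self-duality equations for $\mathrm{SU}(2)$-invariant instantons on $S^4$ \cite{bs}, which are known to lead to Painlev\'e VI \cite{mu,se}. In \S\ref{ccs}, we show that the correlation functions are quadratic in the magnetizations. We start from the Hellmann--Feynman argument of \cite{st2,hr}, but differentiate the inversion relation for the transfer matrix instead of the $TQ$-relation. In \S\ref{ps}, we solve the differential equations in terms of $s_n$ and $\bar s_n$, and in \S\ref{ils} we use them to study long chains.

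Two natural problems are not treated here: correlations at larger distances, and the conjecture of \cite{mb} that the vector in Corollary \ref{cc} has coprime polynomial components.

\section{Statement of results}

\subsection{Correlation functions and magnetizations}
Let $V=\mathbb C|{\uparrow}\rangle\oplus\mathbb C|{\downarrow}\rangle$ and $L=2n+1$. We consider the Hamiltonian
$$\mathbf H=-\frac12\sum_{j=1}^L\left(J_x\sigma_j^x\sigma_{j+1}^x+J_y\sigma_j^y\sigma_{j+1}^y+J_z\sigma_j^z\sigma_{j+1}^z\right)$$
on $V^{\otimes L}$, where $\sigma^a$ are the Pauli matrices and the site index is taken modulo $L$. Up to a positive factor, the solutions of \eqref{jss} are
$$J_x=1+\zeta,\qquad J_y=1-\zeta,\qquad J_z=\frac{\zeta^2-1}2,$$
with $\zeta$ real or, as a limit, infinite. By permuting the couplings one can always achieve $\zeta\geq3$. We abbreviate
$$\alpha=(\zeta+3)(\zeta-1),\qquad\beta=(\zeta-3)(\zeta+1),\qquad\Gamma=\frac{\zeta^4+18\zeta^2-27}{8\zeta^3}.$$

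The ground states form a two-dimensional space $\mathcal G$ of translation-invariant vectors \cite{hl}. The orthogonal projection $\Pi$ onto $\mathcal G$ depends rationally on $\zeta$. By \cite[Lemma 2.1 and Prop.\ 2.2]{hr}, the correlation functions $C^a=\langle\sigma_j^a\sigma_{j+1}^a\rangle$ are the same in all ground states, and
$$C^x=1-\frac{(1-\zeta)^2f_n}{\zeta^2+3},\qquad C^y=1-\frac{(1+\zeta)^2f_n}{\zeta^2+3},\qquad C^z=1-\frac{4f_n}{\zeta^2+3}.$$
Here, $f_n$ is a rational function of $\zeta$ that is invariant under permutations of the couplings. One has $f_0=0$ and $f_1=1$.

The operators $\mathbf F^a=\prod_j\sigma_j^a$ commute with $\mathbf H$ and anticommute with each other. Together with the identity, they span $\operatorname{End}(\mathcal G)$. Since $\sigma_j^a$ commutes with $\mathbf F^a$ and anticommutes with the other two,
$$\Pi\sigma_j^a\Pi=M_a\mathbf F^a\Pi.$$
The scalar $M_a$ is the magnetization $\langle\sigma_j^a\rangle$ in the ground state with $\mathbf F^a=1$. Equivalently,
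\begin{equation}\label{mdef}
M_a=\langle\sigma_2^a\sigma_3^a\dotsm\sigma_L^a\rangle
\end{equation}
in any ground state. A permutation of the couplings is realized by a global rotation that permutes the Pauli matrices up to sign. By \eqref{mdef}, it permutes the $M_a$ accordingly.

\subsection{Expressions in terms of tau functions}
The polynomials $s_n(z)$, $n\in\mathbb Z$, are determined by $s_0=s_1=1$ and
\begin{multline}\label{srec}
8(2n+1)^2\frac{s_{n+1}s_{n-1}}{s_n^2}+2z(z-1)(9z-1)^2(\log s_n)''+2(3z-1)^2(9z-1)(\log s_n)'\\
=4(3n+1)(3n+2)+n(5n+3)(9z-1).
\end{multline}
The polynomials $\bar s_n$ obey the same recursion with $(n-1)(5n+4)$ in place of $n(5n+3)$, and $\bar s_0=1$, $\bar s_1=3$. We always evaluate them at $z=\zeta^{-2}$, and put $p_n=\zeta^{-n-1}\bar s_n/s_n$.

\begin{theorem}\label{mt}
For every $n\geq0$,
\begin{equation}\label{fd}
f_n=\frac{(\zeta^2+3)(\zeta^2-3)}{(\zeta^2-1)^2}-\frac{2\zeta^2(\zeta^2+3)}{L^2(\zeta^2-1)^2}\,\frac{\bar s_n\bar s_{-n-1}}{s_ns_{-n-1}}.
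\end{equation}
Moreover,
\begin{gather}
\label{mxy}M_x=\frac{2\zeta^2(p_{-n-1}-p_n)}{L\beta},\qquad M_y=(-1)^n\frac{2\zeta^2(p_{-n-1}+p_n)}{L\alpha},\\
\label{mz}M_z=1-\frac{2\zeta}L\frac d{d\zeta}\log\frac{s_n}{s_{-n-1}}.
\end{gather}
\end{theorem}

The identity \eqref{fd} is the conclusion of \cite[Thm.\ 2.3]{hr}. The formulas in the next result are those of \cite[Conj.\ 1--3]{mb}.

\begin{corollary}\label{cc}
If the ground state $\Psi$ with $\mathbf F^z=1$ is normalized by $\Psi_{\uparrow\dots\uparrow}=\zeta^{n(n+1)/2}s_n$, then
$$\Psi_{\uparrow\downarrow\dots\downarrow}=\frac1L\,\zeta^{n(n-1)/2}\bar s_n,\qquad\langle\Psi|\Psi\rangle=\left(\frac43\right)^n\zeta^{n(n+1)}s_ns_{-n-1}.$$
\end{corollary}

Theorem \ref{mt} rests on the following relations, which do not involve tau functions. For $\{a,b,c\}=\{x,y,z\}$, let $\gamma_a=J_a^2/((J_a-J_b)(J_a-J_c))$. Explicitly,
$$\gamma_x=-\frac{\zeta+1}{\zeta(\zeta-3)},\qquad\gamma_y=\frac{\zeta-1}{\zeta(\zeta+3)},\qquad\gamma_z=\frac{\zeta^2-1}{\zeta^2-9},\qquad\sum_a\gamma_a=1.$$

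\begin{theorem}\label{sdt}
The magnetizations satisfy
\begin{equation}\label{sd}
\frac{dM_a}{d\zeta}=\frac{(-1)^nLM_bM_c-M_a}{2}\,\frac{d\log\gamma_a}{d\zeta},\qquad\sum_a\gamma_aM_a^2=1,
\end{equation}
and they determine the correlation functions through
\begin{equation}\label{fm}
f_n=\frac{\zeta^2+3}{8\zeta(\zeta^2-1)^2}\Big(\alpha^2(1-M_y^2)-\beta^2(1-M_x^2)\Big).
\end{equation}
\end{theorem}

\subsection{Long chains}
For $\zeta\geq3$, define $t\geq0$ by $\cosh2t=\Gamma$. Let $f_\infty$ denote the first term in \eqref{fd}, and define $\Phi_n(\zeta)$ by
\begin{equation}\label{phi}
f_n=f_\infty-\frac{2\zeta^3(\zeta^2+3)}{(\zeta^2-1)^2}\,\frac{e^{-2Lt}}{L^2}\,\Phi_n(\zeta).
\end{equation}

\begin{theorem}\label{ilt}
For all $n\geq0$ and $\zeta\geq3$,
$$\frac19\leq\Phi_n(\zeta)<\frac1{2\pi}.$$
In particular, $f_n\to f_\infty$. Both constants are optimal: $\Phi_n(3)=1/9$, whereas $\Phi_n(\zeta)\to1/2\pi$ as $n\to\infty$ for each $\zeta>3$. For $\zeta>3$, one also has $M_x,M_y\to0$, $M_z>0$ and
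\begin{equation}\label{mzb}
0<\frac{\zeta^2-1}{\zeta^2-9}\,M_z^2-1<\frac{e^{-2Lt}}{\pi L\sinh2t}.
\end{equation}
\end{theorem}

The value $f_\infty$ was predicted in \cite[App.\ C]{hr}. For the infinite-lattice magnetization, compare \cite{bk,fh1}.

The crossover between the two constants takes place when $Lt=r$ is fixed, so that $\zeta-3\sim(108r^2/L^2)^{1/3}$. Let $\varphi(r)$ be the solution of the radial sinh-Gordon equation, a form of Painlev\'e III, specified by
\begin{equation}\label{p3}
\varphi''+\frac{\varphi'}r=\frac12\sinh2\varphi,\qquad\varphi(r)\sim\frac{e^{-r}}{\sqrt{2\pi r}},\quad r\to\infty.
\end{equation}
It belongs to the family studied in \cite{mtw}, and is familiar from supersymmetric field theory \cite{cv,fs}.

\begin{theorem}\label{slt}
Let $n\to\infty$ with $t=r/L$. Then, locally uniformly for $r>0$,
\begin{gather*}
L^2(f_\infty-f_n)\to\frac{81}8\,r^2\big(\varphi'^2-\sinh^2\varphi\big),\\
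\sqrt{-\gamma_x}\,M_x\to\sinh\varphi,\qquad(-1)^nLM_y\to-3r\varphi',\qquad\sqrt{\gamma_z}\,M_z\to\cosh\varphi.
\end{gather*}
\end{theorem}

\section{Supersymmetry and the magnetizations}\label{sus}

In this section we take $n\geq1$ and $\zeta\neq0$. For $n=0$ we have $\mathcal G=V$ and $M_a=1$, so \eqref{sd} and Lemmas \ref{psl} and \ref{infl} are trivial.

\subsection{Supercharges and binary cubics}
For the moment, let $L$ have either parity. Let $\mathcal S$ be the cyclic shift that moves the last tensor factor to the front, and $W_L\subseteq V^{\otimes L}$ its eigenspace with eigenvalue $(-1)^{L+1}$. A linear map $\mathfrak q:V\to V\otimes V$ defines an operator
\begin{equation}\label{qdef}
\sqrt{\frac L{L+1}}\,\sum_{j=0}^L(-1)^j\mathfrak q_j:\ W_L\to W_{L+1},
\end{equation}
where $\mathfrak q_j$ acts on the $j$th factor and $\mathfrak q_0=\mathcal S\mathfrak q_L$. If $\mathfrak q(v)=v\otimes w+w\otimes v$ for a fixed $w$, the sum telescopes to zero.

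Write $X=|{\uparrow}\rangle$, $Y=|{\downarrow}\rangle$ and identify symmetric tensors with forms in $X$ and $Y$. To $A\otimes w\in S^2V\otimes V$ we associate the map $\mathfrak q(v)=\det(w,v)A$. The kernel of the multiplication $S^2V\otimes V\to S^3V$ is the only two-dimensional $\mathrm{SL}(2)$-submodule, so it corresponds to the telescoping maps. Hence, \eqref{qdef} depends only on the cubic form $F=Aw$. We denote it $Q_F$. The map $F\mapsto Q_F$ is linear and $\mathrm{SL}(2)$-equivariant. In particular,
\begin{equation}\label{eqv}
[\mathbf S(\xi),Q_F]=Q_{\xi F},\qquad\xi\in\mathfrak{sl}(2),
\end{equation}
where $\mathbf S(\xi)$ is the sum of $\xi$ over all sites. Let $\ell$ be the plane spanned by
$$F_1=X^3-\zeta XY^2,\qquad F_2=Y^3-\zeta X^2Y.$$
For $\xi=\sum_a\xi_a\sigma^a$, one computes modulo $\ell$ that
\begin{equation}\label{xif}
\begin{split}
\xi F_1&\equiv4\zeta\xi_z\,XY^2-(\alpha\xi_x+\ti\beta\xi_y)X^2Y,\\
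\xi F_2&\equiv-(\alpha\xi_x-\ti\beta\xi_y)XY^2-4\zeta\xi_z\,X^2Y.
\end{split}
\end{equation}

The operator $Q=Q_{F_1}$ is the supercharge of \cite{hf,hl}. We use the following facts from \cite[\S2]{hl}. One has $Q^2=0$ and, on $W_L$ with $L\geq2$,
$$\{Q,Q^\dagger\}=\mathbf K,\qquad\text{where}\quad\mathbf K=\mathbf H+\frac{L(\zeta^2+3)}4.$$
This operator is invertible on $W_L$ for even $L$, and has kernel $\mathcal G$ for odd $L$. The next lemma is a form of the extended supersymmetry of \cite{hf}.

\begin{lemma}\label{hl}
Let $L$ be odd and $0\neq F\in\ell$. Then $Q_F\Pi=\Pi Q_F=0$, and in $W_L$ we have the orthogonal decomposition $\Ker Q_F=\mathcal G\oplus\Ran Q_F$.
\end{lemma}

\begin{proof}
The multiples of the $\mathrm{SL}(2)$-orbit of $F_1$ are dense in $S^3V$, so $Q_F^2=0$ for all $F$. It suffices to show that $\{Q_F,Q_F^\dagger\}$ is a positive multiple of $\mathbf K$ for $0\neq F\in\ell$.

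The rotation $X\mapsto Y$, $Y\mapsto-X$ preserves $\mathbf H$ and maps $F_1$ to $F_2$. Thus, $\{Q_{F_2},Q_{F_2}^\dagger\}=\mathbf K$. Let $j$ be this rotation composed with complex conjugation. It commutes with $\mathrm{SU}(2)$, and $jF_1=F_2$, $jF_2=-F_1$. The sesquilinear expression
$$\{Q_F,Q_{\tilde F}^\dagger\}-\{Q_{j\tilde F},Q_{jF}^\dagger\}$$
vanishes for $F=\tilde F=F_1$. Letting $\zeta\to0$ and acting by $\mathrm{SU}(2)$, we see that it vanishes for $F=\tilde F=(X+wY)^3$, $w\in\mathbb C$. Taking the coefficients of $w^k\bar w^l$ shows that it vanishes identically. The case $(F,\tilde F)=(F_1,F_2)$ gives $\{Q_{F_1},Q_{F_2}^\dagger\}=0$, which completes the proof.
\end{proof}

From now on, $L=2n+1$. Let $\Psi^+\in\mathcal G$ be a real unit vector with $\mathbf F^z=1$, and $\Psi^-=\mathbf F^x\Psi^+$. In this basis, $(\mathbf F^x,\mathbf F^y,\mathbf F^z)$ act as $(\sigma^x,(-1)^n\sigma^y,\sigma^z)$. Hence, the operator $A(\xi)=\Pi\mathbf S(\xi)|_{\mathcal G}$ is
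\begin{equation}\label{axi}
A(\xi)=\sum_a\xi_am_a\sigma^a,\qquad(m_x,m_y,m_z)=L\big(M_x,(-1)^nM_y,M_z\big).
\end{equation}

\subsection{The differential equations}\label{des}
We now prove \eqref{sd}. On $W_L$, we have
\begin{equation}\label{res}
1-\Pi=Q^\dagger\mathbf K^{-1}Q+Q\mathbf K^{-1}Q^\dagger,
\end{equation}
and \eqref{eqv} gives
\begin{equation}\label{qs}
Q\mathbf S(\xi)\Pi=-Q_{\xi F_1}\Pi,\qquad Q^\dagger\mathbf S(\xi)\Pi=Q_{\xi^\dagger F_1}^\dagger\Pi.
\end{equation}
By Lemma \ref{hl}, the cubics in \eqref{qs} only matter modulo $\ell$. Put
$$\Omega(F)=\Pi\big(Q_F^\dagger\mathbf K^{-1}Q_F-Q_F\mathbf K^{-1}Q_F^\dagger\big)\Pi,$$
and let $\sigma^\pm=(\sigma^x\pm\ti\sigma^y)/2$, $\mathbf S^\pm=\mathbf S(\sigma^\pm)$, $\mathbf S^z=\mathbf S(\sigma^z)$. By \eqref{axi},
$$\Pi\mathbf S^+(1-\Pi)\mathbf S^-\Pi-\Pi\mathbf S^-(1-\Pi)\mathbf S^+\Pi=(m_z-m_xm_y)\sigma^z.$$
Since $\sigma^+F_1\equiv-2\zeta X^2Y$ and $\sigma^-F_1\equiv(3-\zeta^2)X^2Y$, it follows from \eqref{res} and \eqref{qs} that the left-hand side equals
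$$\big((3-\zeta^2)^2-4\zeta^2\big)\Omega(X^2Y)=\alpha\beta\,\Omega(X^2Y).$$
Conjugating by the rotation $X\mapsto Y$, $Y\mapsto-X$, we obtain
\begin{equation}\label{om}
\alpha\beta\,\Omega(XY^2)=(m_xm_y-m_z)\sigma^z.
\end{equation}

Write $\Psi=\Psi^+$ and $\Psi'=d\Psi/d\zeta$, so that $\Pi\Psi'=0$. Differentiating $Q\Psi=Q^\dagger\Psi=0$ and using \eqref{qs} gives
\begin{equation}\label{dpsi}
\begin{aligned}
Q\Psi'&=Q_{XY^2}\Psi,&Q\mathbf S^z\Psi&=-4\zeta Q_{XY^2}\Psi,\\
Q^\dagger\Psi'&=Q_{XY^2}^\dagger\Psi,\qquad&Q^\dagger\mathbf S^z\Psi&=4\zeta Q_{XY^2}^\dagger\Psi.
\end{aligned}
\end{equation}
Hence, by \eqref{res} and \eqref{om},
$$\frac{dm_z}{d\zeta}=2\langle\Psi'|(1-\Pi)\mathbf S^z|\Psi\rangle=-8\zeta\langle\Psi|\Omega(XY^2)|\Psi\rangle=\frac{8\zeta}{\alpha\beta}(m_z-m_xm_y).$$
This is the case $a=z$ of the differential equation in \eqref{sd}. That equation is invariant under reparametrization of $\zeta$, so the other cases follow by permuting the couplings. They read
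\begin{equation}\label{sdxy}
\frac{dm_x}{d\zeta}=\frac\alpha{2\zeta\beta}(m_x-m_ym_z),\qquad\frac{dm_y}{d\zeta}=\frac\beta{2\zeta\alpha}(m_y-m_xm_z).
\end{equation}
Finally, $d(\gamma_am_a^2)=m_xm_ym_z\,d\gamma_a$, so $\sum_a\gamma_aM_a^2$ is constant. Its limit as $\zeta\to\infty$ is $1$. This proves \eqref{sd}.

\subsection{Product states}
For $v\in V$, let $\psi(v)=\Pi v^{\otimes L}$.

\begin{lemma}\label{psl}
Let $0\neq F\in\ell$.
\begin{enumerate}
\item[(a)] If $v$ divides $F$ and $\xi F\in\ell$, then $\Pi\mathbf S(\xi)v^{\otimes L}=A(\xi)\psi(v)$.
\item[(b)] If $F=v_0v_1v_2$, where $v_0+v_1+v_2=0$ and $\det(v_0,v_1)\neq0$, then $\sum_k\psi(v_k)=0$, and $\psi(v_0),\psi(v_1)$ is a basis of $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v$ divides $F$, then $Q_F$ comes from a map with $\mathfrak q(v)=0$, so $Q_Fv^{\otimes L}=0$. Thus, $v^{\otimes L}-\psi(v)\in\Ran Q_F$. Since $\Pi\mathbf S(\xi)Q_F=\Pi Q_{\xi F}=0$, we obtain (a).

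By Lemma \ref{hl}, (b) is a statement about the classes of $v_k^{\otimes L}$ in $\Ker Q_F/\Ran Q_F$. All triples with zero sum that span $V$ are equivalent under $\mathrm{GL}(2)$. We may therefore take $(v_0,v_1,v_2)=(X+Y,X-Y,-2X)$ and $\zeta=1$. Then $J_y=J_z=0$, so $\mathcal G$ has the orthogonal basis $(X\pm Y)^{\otimes L}$. The projection of $(2X)^{\otimes L}$ is the sum of these two vectors.
\end{proof}

\subsection{Behaviour at infinity}
The following boundary condition will single out the relevant solution of \eqref{sd}.

\begin{lemma}\label{infl}
As $\zeta\to\infty$, $M_z\to1$, while $M_x$ and $(-1)^nM_y$ are both equal to $\binom{2n}n\zeta^{-n}+\mathcal O(\zeta^{-n-1})$.
\end{lemma}

\begin{proof}
On states with an even number of down spins,
$$\mathbf K=\zeta^2\mathbf N-\zeta\sum_j(\sigma_j^+\sigma_{j+1}^++\sigma_j^-\sigma_{j+1}^-)+\mathbf K_0.$$
Here, $\mathbf N$ counts the blocks of consecutive down spins, and $\mathbf K_0$ is independent of $\zeta$ and preserves the number of down spins. Expand $\mathbf K\Psi^+=0$ in powers of $\zeta^{-1}$, starting from $\Psi^+=X^{\otimes L}+\mathcal O(\zeta^{-1})$. A component with $2j$ down spins is then $c\,\zeta^{-j}+\mathcal O(\zeta^{-j-1})$. The number of blocks times $c$ equals the sum of the coefficients $c$ of all configurations obtained by flipping two adjacent down spins. By the recursion for the Catalan numbers $\mathrm{Cat}_k$, it follows that $c=\prod_i\mathrm{Cat}_{k_i}$ if the blocks have lengths $2k_i$, and $c=0$ if some block has odd length.

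We insert this in \eqref{mdef} with $a=x$. The leading terms have order $\zeta^{-n}$. They come from configurations where the first spin is up and the other $2n$ sites split into even intervals of alternating spin. With $c(w)=\sum_k\mathrm{Cat}_kw^k$, their sum is the coefficient of $w^n$ in
$$1+2\sum_{i\geq1}(c(w)-1)^i=\frac{c(w)}{2-c(w)}=\frac1{\sqrt{1-4w}},$$
that is, $\binom{2n}n$. The same computation gives $M_y$, since $\sigma_2^y\dotsm\sigma_L^y$ acts on $\Psi^+$ as $(-1)^n\sigma_1^z\sigma_2^x\dotsm\sigma_L^x$.
\end{proof}

\section{Computation of the correlation functions}\label{ccs}

In this section we prove \eqref{fm}. By rationality, it suffices to do so for $\zeta$ in an interval.

\subsection{The eight-vertex model}
We use the conventions of \cite[\S3.1]{hr}. Let $\theta_j$ be the Jacobi theta functions, $\tau\in\ti\mathbb R_{>0}$, $\theta(u)=\theta_1(u|\tau)$ and $\vartheta_j(u)=\theta_j(u|2\tau)$. The $R$-matrix is
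$$R(u)=\frac2{\theta_2(0|\tau)\vartheta_4(0)}\left[\begin{matrix}a&0&0&d\\0&b&c&0\\0&c&b&0\\d&0&0&a\end{matrix}\right],\qquad
\begin{aligned}
a&=\vartheta_4(2\eta)\vartheta_4(u-\eta)\vartheta_1(u+\eta),\\
b&=\vartheta_4(2\eta)\vartheta_1(u-\eta)\vartheta_4(u+\eta),\\
c&=\vartheta_1(2\eta)\vartheta_4(u-\eta)\vartheta_4(u+\eta),\\
d&=\vartheta_1(2\eta)\vartheta_1(u-\eta)\vartheta_1(u+\eta),
\end{aligned}$$
and the transfer matrix is $\mathbf T(u)=\Tr_0(R_{01}(u)\dotsm R_{0L}(u))$. With $\phi=\theta^L$, the quotient $\mathbf T/\phi$ has periods $\pi$ and $\pi\tau$. The supersymmetric chain corresponds to $\eta=\pi/3$ and $\zeta=\vartheta_1(2\pi/3)^2/\vartheta_4(2\pi/3)^2\in(0,1)$.

The vector $\Psi^+$ extends to an eigenvector of $\mathbf T(u)$ that is independent of $u$ and analytic in $\eta$ near $\pi/3$. Its eigenvalue $\lambda(u)$ equals $\phi(u)$ at $\eta=\pi/3$ \cite{hl}. We need \cite[Prop.\ 3.3]{hr}, which does not depend on the assumption made in that paper. It states that
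\begin{equation}\label{hf}
f_n=\frac{\zeta^2+3}{12L\chi}\,\frac\partial{\partial u}\frac{\lambda_\eta}\lambda\bigg|_{u=\eta=\pi/3},
\end{equation}
where $\lambda_\eta=\partial\lambda/\partial\eta$ and $\chi\neq0$ depends only on $\tau$. For $n=0$, both sides vanish.

\subsection{The inversion relation}
The following identity is well known; see e.g.\ \cite{cy} for its inhomogeneous version.

\begin{lemma}\label{il}
For all $\eta$, one has $\mathbf T(-u)=-\mathbf T(u)^{\mathrm t}$ and
$$\mathbf T(u+\eta)\mathbf T(u-\eta)=\phi(u+2\eta)\phi(u-2\eta)+\mathcal O(u^L),\qquad u\to0.$$
\end{lemma}

\begin{proof}
The matrix $R(\eta)$ is $\theta(2\eta)$ times the permutation, and we have the standard unitarity and crossing relations
$$R(\eta+u)R(\eta-u)=\theta(2\eta+u)\theta(2\eta-u),\qquad R_{01}(-u)=-\sigma_0^yR_{01}(u)^{\mathrm t_0}\sigma_0^y.$$
Replace $R_{0j}(u)$ by $R_{0j}(u-u_j)$ in the definition of $\mathbf T$. By crossing,
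$$\mathbf T(u)=-\Tr_0\big(R_{0L}(u_L-u)\dotsm R_{01}(u_1-u)\big).$$
As $R$ is symmetric, this gives the first claim. It also follows that
\begin{align*}
\mathbf T(u_1+\eta)&=\theta(2\eta)R_{12}(\eta+u_1-u_2)\dotsm R_{1L}(\eta+u_1-u_L),\\
\mathbf T(u_1-\eta)&=-\theta(2\eta)R_{1L}(\eta-u_1+u_L)\dotsm R_{12}(\eta-u_1+u_2).
\end{align*}
By unitarity,
$$\mathbf T(u+\eta)\mathbf T(u-\eta)-\prod_j\theta(u-u_j+2\eta)\theta(u-u_j-2\eta)$$
vanishes at $u=u_1$ and, by cyclic symmetry, at each $u=u_j$. This entire function is thus divisible by $\prod_j(u-u_j)$. Now let all $u_j=0$.
\end{proof}

In particular, $\lambda$ is odd in $u$. Define
$$g(u)=\frac{\lambda_\eta(u)}{\phi(u)}\bigg|_{\eta=\pi/3}-3Lh(u),\qquad h(u)=\frac{\theta'}\theta\Big(u+\frac\pi3\Big)-\frac{\theta'}\theta\Big(u-\frac\pi3\Big),$$
and $g_k(u)=g(u+2\pi k/3)$. The function $g$ is even and elliptic with periods $\pi$ and $\pi\tau$, so $g_1(u)=g_2(-u)$. Take the logarithmic $\eta$-derivative of the inversion relation for $\lambda$ at $\eta=\pi/3$. Since $h(u+\pi/3)+h(u-\pi/3)=-h(u)$, the result is $g_1+g_2=\mathcal O(u^L)$. Using parity, we conclude that
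\begin{equation}\label{gloc}
g_0=\mathcal O(u^{1-L}),\qquad g_1+g_2=\mathcal O(u^{L+1}),\qquad g_2=\frac{3L}u+\mathcal O(u).
\end{equation}
By \eqref{hf}, the coefficient of $u$ in $g_2/L$ is $12\chi f_n/(\zeta^2+3)$ plus a term independent of $n$. Hence,
\begin{equation}\label{gq}
-\frac{g_0g_1+g_0g_2+g_1g_2}{L^2}=\frac9{u^2}+\chi_0+\frac{72\chi}{\zeta^2+3}\,f_n+\mathcal O(u^2),
\end{equation}
with $\chi_0$ independent of $n$.

\subsection{A linear differential equation}
Consider the vectors
$$w(u)=\vartheta_3(u)X+\vartheta_2(u)Y,\qquad v_k(u)=(\theta w)(u+2\pi k/3),\quad k\in\mathbb Z/3\mathbb Z,$$
which go back to Baxter \cite{b}. The addition formula
$$\det(w(u),w(\tilde u))=\theta\Big(\frac{u+\tilde u}2\Big)\theta\Big(\frac{u-\tilde u}2\Big)$$
gives, for each $k$,
$$\det(v_k,v_{k+1})=\omega(u),\qquad\omega(u)=-\theta\Big(\frac\pi3\Big)\theta(u)\theta\Big(u+\frac\pi3\Big)\theta\Big(u+\frac{2\pi}3\Big).$$
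It follows that $v_0+v_1+v_2=0$. The zeroes of $\omega$ are simple and form the lattice $\Lambda=\frac\pi3\mathbb Z+\pi\tau\mathbb Z$. The shifts of $u$ by $\pi$ and $\pi\tau$ act on $v_k$ as $\sigma^z$ and $\sigma^x$, respectively, up to scalar factors independent of $k$.

The cubic $F(u)=v_0v_1v_2$ lies in $\ell$. Indeed, the coefficients of the cubic $\prod_kw(u+2\pi k/3)$ are entire, have period $2\pi/3$ and are multiplied by $e^{-6\ti(u+\pi\tau)}$ when $u\mapsto u+2\pi\tau$. Such functions form a two-dimensional space, so this cubic stays in a fixed plane. It is a non-zero multiple of $F_1$ at $u=-\pi/2$, and of $F_2$ at $u=\pi\tau-\pi/2$.

Define $\xi(u)=\sum_a\xi_a(u)\sigma^a$ by
$$v_k'=\Big(\xi+\frac{\omega'}{2\omega}\Big)v_k,\qquad k=0,1,2.$$
It does not depend on $n$. We have $\xi F=F'-(3\omega'/2\omega)F\in\ell$, so the determinant of the system \eqref{xif} vanishes:
\begin{equation}\label{con}
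\alpha^2\xi_x^2+\beta^2\xi_y^2+16\zeta^2\xi_z^2=0.
\end{equation}
By Lemma \ref{psl}, the entire functions $\psi_k=\psi(v_k)$ satisfy
\begin{equation}\label{lax}
\psi_0+\psi_1+\psi_2=0,\qquad\psi_k'=\Big(A(\xi)+\frac{L\omega'}{2\omega}\Big)\psi_k,
\end{equation}
and $D=\det(\psi_k,\psi_{k+1})$ does not vanish identically. As $A(\xi)$ is traceless, $D$ is a non-zero constant times $\omega^L$.

The key step is that the coefficient matrix in \eqref{lax} encodes $\lambda_\eta$.

\begin{proposition}\label{kp}
Let $N_k=D^{-1}\psi_k\det(\psi_k,\cdot\,)\in\operatorname{End}(\mathcal G)$. Then,
$$g_0N_0+g_1N_1+g_2N_2=-6A(\xi).$$
\end{proposition}

\begin{proof}
Both sides are traceless and holomorphic outside $\Lambda$. They have period $2\pi/3$, and are conjugated by $\sigma^z$ and $\sigma^x$ when $u$ is shifted by $\pi$ and $\pi\tau$. It suffices to show that their difference is regular at $u=0$. It is then an entire elliptic function, so it is a traceless constant commuting with $\sigma^x$ and $\sigma^z$, and hence zero.

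Since $v_0=\mathcal O(u)$ and $D$ has a zero of order exactly $L$, the pair $(u^{-L}\psi_0,\psi_1)$ is a holomorphic basis near $u=0$. In this basis, \eqref{lax} gives
$$A(\xi)=\frac L{2u}\operatorname{diag}(1,-1)+\mathcal O(1).$$
We write the left-hand side as $g_0N_0+(g_1+g_2)N_1-g_2(N_1-N_2)$. As $N_0=\mathcal O(u^L)$ and $N_1=\mathcal O(u^{-L})$, the first two terms are regular by \eqref{gloc}. Moreover,
$$(N_1-N_2)\psi_0=\psi_0,\qquad(N_1-N_2)\psi_1=-\psi_1-\psi_0.$$
Thus, the third term is $-(3L/u)\operatorname{diag}(1,-1)+\mathcal O(1)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{sdt}}
It remains to prove \eqref{fm}. We have $N_k^2=0$, and $\Tr(N_kN_l)=-1$ for $k\neq l$. Squaring the identity in Proposition \ref{kp}, taking the trace and using \eqref{axi} and \eqref{gq} gives
$$36\sum_a\xi_a(u)^2M_a^2=\frac9{u^2}+\chi_0+\frac{72\chi}{\zeta^2+3}\,f_n+\mathcal O(u^2).$$
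Subtract the case $n=0$ and take the constant term in $u$. This yields
$$f_n=\sum_aw_a(1-M_a^2),$$
where the $w_a$ are independent of $n$. By \eqref{con}, $\alpha^2w_x+\beta^2w_y+16\zeta^2w_z=0$. The solutions of this linear equation are spanned by $(\gamma_x,\gamma_y,\gamma_z)$ and $(-\beta^2,\alpha^2,0)$. By \eqref{sd}, the first vector does not contribute to $f_n$. Hence, \eqref{fm} holds up to a factor independent of $n$.

For $n=1$, we have $f_1=1$, and \eqref{mdef} gives $M_a=C^a=2J_a/(\zeta^2+3)$. Then,
$$\alpha^2(1-M_y^2)-\beta^2(1-M_x^2)=\frac{8\zeta(\zeta^2-1)^2}{\zeta^2+3},$$
so the factor is $1$. \qed

\section{Connection to Painlev\'e VI}\label{ps}

\subsection{A polynomial system}
We introduce
\begin{equation}\label{pdef}
P=\frac{\alpha m_y-\beta m_x}{4\zeta^2},\quad\bar P=\frac{\alpha m_y+\beta m_x}{4\zeta^2},\quad B=\frac{\alpha\beta m_z}{8\zeta^3},\quad\partial=\frac{\alpha\beta}{4\zeta^2}\frac d{d\zeta},
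\end{equation}
and write $Z=\bar P-\Gamma P$, $N=L^2-P^2$. Then $\partial\Gamma=2(\Gamma^2-1)$, and \eqref{sd} becomes
\begin{subequations}\label{sys}
\begin{gather}
\label{sysa}\partial P=(\Gamma+B)P-\bar P,\quad\partial\bar P=(\Gamma-B)\bar P-P,\quad(\partial-2\Gamma)B=P^2-\bar P^2,\\
\label{sysb}B^2-Z^2=(\Gamma^2-1)N.
\end{gather}
\end{subequations}
The first two equations can also be written
\begin{equation}\label{zs}
\partial P=BP-Z,\qquad(\partial-2\Gamma)Z=-BZ-2\Gamma BP-(\Gamma^2-1)P.
\end{equation}
Since $\alpha^2-\beta^2=8\zeta(\zeta^2-3)$, the identity \eqref{fm} takes the form
\begin{equation}\label{fpp}
f_n=f_\infty-\frac{2\zeta^3(\zeta^2+3)}{L^2(\zeta^2-1)^2}\,P\bar P.
\end{equation}

The system \eqref{sys} is invariant under $L\mapsto-L$ and under $\iota(P,\bar P,B)=(\bar P,P,-B)$. For $n\geq0$, we denote the solution \eqref{pdef} by $\mathbf x_n=(P_n,\bar P_n,B_n)$, and we put $\mathbf x_{-n-1}=\iota\mathbf x_n$. Lemma \ref{infl} and the first equation in \eqref{sysa} show that, for $n\geq0$ and $\zeta\to\infty$,
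\begin{equation}\label{pinf}
\bar P_n\sim\frac L2\binom{2n}n\zeta^{-n},\qquad P_n\sim\frac{4\bar P_n}{(L+1)\zeta},\qquad B_n\sim\frac{L\zeta}8.
\end{equation}

\subsection{A B\"acklund transformation}
We relate chains of different lengths by a transformation of Okamoto type; compare \cite{se}. For an odd integer $L$ of either sign, let
$$\kappa=\frac{BP-LZ}N,\qquad\mu=\frac{LB-PZ}N,\qquad\rho=\Gamma+\mu.$$
Equivalently,
\begin{equation}\label{km}
B=L\mu-\kappa P,\qquad Z=\mu P-L\kappa,
\end{equation}
where the second equation says that $\bar P=\rho P-L\kappa$. The constraint \eqref{sysb} becomes $\mu^2-\kappa^2=\Gamma^2-1$, that is,
\begin{equation}\label{kr}
\kappa^2=\rho^2-2\Gamma\rho+1.
\end{equation}
On the quadric \eqref{sysb}, we define $\mathcal B_L(P,\bar P,B)=(P_+,\bar P_+,B_+)$ by
\begin{equation}\label{bt}
P_+=\bar P+(L+1)\kappa,\quad\bar P_+=P-(L+1)\frac\kappa\rho,\quad B_+=(L+2)\mu+\kappa\bar P_+.
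\end{equation}
This makes sense if $P^2$ and $\bar P^2$ differ from $L^2$, as $\rho=0$ implies $\bar P^2=L^2$. By \eqref{pinf}, that is the case for all $\mathbf x_n$.

\begin{lemma}\label{bl}
The map $\mathcal B_L$ takes solutions of \eqref{sys} to solutions with $L$ replaced by $L+2$. It commutes with $\iota$, its inverse is $\mathcal B_{-L-2}$, and $\mathcal B_{-1}=\iota$.
\end{lemma}

\begin{proof}
Let $k=(L+1)/2$ and $\Sigma=\bar P+k\kappa$. Then $(\kappa,\mu,\Sigma)$, subject to \eqref{kr}, are birational coordinates on the quadric, with
\begin{equation}\label{inv}
\bar P=\Sigma-k\kappa,\qquad P=\frac{\Sigma+(k-1)\kappa}\rho,\qquad B=(2k-1)\mu-\kappa P.
\end{equation}
Differentiate \eqref{km}, using $\partial P=BP-Z$ and $\mu Z+\kappa B=(\Gamma^2-1)P$. The equations for $\partial B$ and $\partial Z$ turn into
$$\partial\kappa=2\Gamma\kappa+2\mu\Sigma,\qquad\partial\mu=2\Gamma\mu+2\kappa\Sigma.$$
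The remaining equation is $\partial\Sigma=(\Gamma-B)\bar P-P+k\,\partial\kappa$. When we insert \eqref{inv}, the terms odd in $k$ cancel by \eqref{kr}, leaving
$$\partial\Sigma=\rho\Sigma+2k^2\mu\kappa+\frac{(\Sigma-\kappa)(\kappa\Sigma-1)-k^2\kappa^3}\rho.$$
These equations depend only on $k^2$. Replacing $k$ by $-k$ in \eqref{inv} therefore defines a map $\mathcal R_L$ to solutions with parameter $-L-2$. Clearly, $\mathcal R_{-L-2}\mathcal R_L$ and $\mathcal R_{-1}$ are the identity, and comparison with \eqref{bt} shows that $\mathcal B_L=\iota\mathcal R_L$.

By \eqref{km} and \eqref{kr}, $\iota$ acts as $(\rho,\kappa)\mapsto(1/\rho,-\kappa/\rho)$. In \eqref{bt}, it thus interchanges $P_+$ with $\bar P_+$ and, again by \eqref{kr}, changes the sign of $B_+$. Hence, $\iota$ commutes with $\mathcal B_L$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{sl}
For all $n\in\mathbb Z$ and $L=2n+1$, we have $\mathcal B_{\pm L}\mathbf x_n=\mathbf x_{n\pm1}$.
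\end{lemma}

\begin{proof}
By Lemma \ref{bl}, it is enough to prove that $\mathcal B_L\mathbf x_n=\mathbf x_{n+1}$ for $n\geq0$. As $\zeta\to\infty$, \eqref{pinf} gives $\mu\sim\zeta/8$, $\rho\sim\zeta/4$ and $\kappa\sim-\bar P_n/(L+1)$. Thus,
$$P_+\to0,\qquad\bar P_+\sim\frac{4(L+2)}{(L+1)\zeta}\bar P_n\sim\bar P_{n+1},\qquad B_+\sim\frac{(L+2)\zeta}8.$$
In the variables $(m_x,m_y,m_z)$, both $\mathcal B_L\mathbf x_n$ and $\mathbf x_{n+1}$ are therefore rational solutions tending to $(0,0,L+2)$. Suppose that their difference has a non-zero leading term $(\delta_x,\delta_y,\delta_z)\zeta^{-j}$, $j\geq1$. The equation for $m_z$ and \eqref{sdxy} give
$$\delta_z=0,\qquad(2j+1)\delta_x=(L+2)\delta_y,\qquad(2j+1)\delta_y=(L+2)\delta_x.$$
Then $j=n+1$ and $\delta_x=\delta_y\neq0$, which contradicts $\bar P_+\sim\bar P_{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{mt}}
Let $\mathcal D=(\partial-2\Gamma)\partial$ and $H_n=(P_n\bar P_n-B_n)/2$. We claim that, for $n\in\mathbb Z$ and $(P,\bar P,B)=\mathbf x_n$,
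\begin{subequations}\label{ti}
\begin{align}
\label{tia}(\partial-2\Gamma)H_n&=-P^2,\\
\label{tib}H_{n+1}+H_{n-1}-2H_n&=\partial\log N,\\
\label{tic}N\big(P_{n+1}P_{n-1}/P^2-1\big)&=\mathcal D\log P.
\end{align}
\end{subequations}
The first identity is immediate from \eqref{sysa}. By \eqref{bt}, $\mathcal B_L$ changes $H_n$ by $-\kappa P-\mu$ and takes $P$ to $\rho P+\kappa$. Lemma \ref{sl} then gives
$$H_{n\pm1}-H_n=-\frac{P\,\partial P\pm L(B-PZ)}N,\qquad P_{n\pm1}=\Gamma P+\frac{P(B-PZ)\pm L\,\partial P}N.$$
The first formula implies \eqref{tib}. By the second one, \eqref{sys} and \eqref{zs}, both sides of \eqref{tic} are equal to
$$B^2-Z^2+2\Gamma(B-PZ)+(\Gamma^2-1)(1-P^2)-(\partial P/P)^2.$$

Next, we rewrite \eqref{srec}. In the variable $z=\zeta^{-2}$,
$$\mathcal D=\frac{z-1}4\left(z(z-1)(9z-1)^2\frac{d^2}{dz^2}+(3z-1)^2(9z-1)\frac d{dz}\right).$$
For $\zeta>3$, put
$$e_n=z^{L/8}(1-z)^{L^2/8}(1-9z)^{1/24},\qquad\tau_n=e_ns_n,\qquad\bar\tau_n=\zeta^{-n-1}e_n\bar s_n.$$
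One computes $e_{n+1}e_{n-1}/e_n^2=1-z$, $\mathcal D\log\zeta=(1-z)(9z-1)/2$ and
$$L^2+\mathcal D\log e_n=\frac{1-z}8\big(4(3n+1)(3n+2)+n(5n+3)(9z-1)\big).$$
Hence, the recursions for $s_n$ and $\bar s_n$ say that both $\tau_n$ and $\bar\tau_n$ solve
\begin{equation}\label{toda}
L^2\,\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=L^2+\mathcal D\log\tau_n.
\end{equation}

We now prove by induction that
\begin{equation}\label{id}
\partial\log\tau_n=H_n,\qquad\bar\tau_n=P_n\tau_n,\qquad n\in\mathbb Z.
\end{equation}
For $n=0$ and $n=-1$, this follows from $s_{-1}=1$, $\bar s_{-1}=(1-3z)/2$ and
$$\mathbf x_0=\Big(\frac1\zeta,\frac{\zeta^2-3}{2\zeta^2},\frac{\alpha\beta}{8\zeta^3}\Big).$$
If \eqref{id} holds at $n$, then \eqref{toda}, \eqref{tia} and \eqref{tic} give
\begin{equation}\label{tq}
\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}=1-\frac{P_n^2}{L^2},\qquad\frac{\bar\tau_{n+1}\bar\tau_{n-1}}{\bar\tau_n^2}=\Big(1-\frac{P_n^2}{L^2}\Big)\frac{P_{n+1}P_{n-1}}{P_n^2}.
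\end{equation}
Together with \eqref{tib}, this shows that \eqref{id} holds at $n+1$ if and only if it holds at $n-1$. The induction is complete.

In particular, $P_n=p_n$ and $\bar P_n=p_{-n-1}$. Now \eqref{fd} follows from \eqref{fpp}, and \eqref{mxy} from \eqref{pdef}. Finally, $\partial\log(\tau_n/\tau_{-n-1})=-B_n$, which is \eqref{mz}. \qed

\subsection{Proof of Corollary \ref{cc}}
Let $\Psi=\Psi^+$ be the unit vector from \S\ref{des} and $\Psi_0=\Psi_{\uparrow\dots\uparrow}$. Since $X$ divides $F_1$, we have $X^{\otimes L}-\Psi_0\Psi\in\Ran Q$. By \eqref{dpsi}, $Q^\dagger$ annihilates $4\zeta\Psi'-\mathbf S^z\Psi$. The orthogonality of these two vectors means that $4\zeta\Psi_0'=(L-m_z)\Psi_0$. By \eqref{mz}, $\Psi_0^2$ is then a constant multiple of $s_n/s_{-n-1}$.

As $\zeta\to\infty$, $\Psi_0^2\to1$, $P_{-1}\to1/2$ and all other $P_j\to0$. Hence, \eqref{tq} gives $s_n(0)=1$ and $s_{-n-1}(0)=(3/4)^n$, so $\Psi_0^2=(3/4)^ns_n/s_{-n-1}$. After rescaling, this is the formula for the norm.

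Next, apply Lemma \ref{psl}(a) with $v=X$, $F=F_1$ and $\xi=\beta\sigma^x+\ti\alpha\sigma^y$. We have $\xi X=-4\zeta Y$ and $A(\xi)\Psi^+=-4\zeta^2P_n\Psi^-$. It follows that $L\Psi_{\uparrow\downarrow\dots\downarrow}=\zeta p_n\Psi_0$, which is the other formula. \qed

\section{Infinite-lattice limit and scaling limit}\label{ils}

\subsection{Proof of Theorem \ref{ilt}}
Let $\zeta>3$, $S=\sinh2t$ and $b_a=\sqrt{|\gamma_a|}\,m_a$. We have $\partial=S\,d/dt$ and
$$\sinh^2t=\frac{(\zeta-3)^3(\zeta+1)}{16\zeta^3},\qquad\cosh^2t=\frac{(\zeta+3)^3(\zeta-1)}{16\zeta^3}.$$
Thus, $P=b_y\cosh t-b_x\sinh t$, $\bar P=b_y\cosh t+b_x\sinh t$ and $B=Sb_z$. With primes denoting $t$-derivatives, \eqref{sys} becomes
\begin{equation}\label{top}
\begin{gathered}
b_x'=-b_yb_z\coth t,\qquad b_y'=-b_xb_z\tanh t,\qquad b_z'=-2b_xb_y/S,\\
b_z^2-L^2=b_x^2-b_y^2.
\end{gathered}
\end{equation}
By Lemma \ref{infl}, all $b_a$ are positive for large $t$. They decrease wherever they are all positive, so they are positive for all $t>0$. Since $b_z\to L$, we have $b_z>L$.

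The function $G=P\bar P$ tends to zero at infinity and satisfies $G'=-S(b_z^2-L^2)$. Hence, $G$ and $\nu=-G'/G$ are positive, and
\begin{equation}\label{bg}
b_x^2=G\Big(1+\frac\nu2\coth t\Big),\qquad b_y^2=G\Big(1+\frac\nu2\tanh t\Big),\qquad b_z^2=L^2+\frac{\nu G}S.
\end{equation}
By \eqref{phi} and \eqref{fpp}, $\Phi_n=e^{2Lt}G$, so $(\log\Phi_n)'=2L-\nu$. Since $e^{2t}\sim\zeta/4$, \eqref{pinf} gives
$$\Phi_n(\infty)=\frac{L^2}{4^L(L+1)}\binom{2n}n^2.$$
The quotient $\Phi_{n+1}(\infty)/\Phi_n(\infty)=(L+2)^2/((L+1)(L+3))$ exceeds $1$. By Stirling's formula, $\Phi_n(\infty)$ thus increases to $1/2\pi$.

We claim that, for all $t>0$,
\begin{equation}\label{nu}
4L^2-\frac4{S^2}<\nu^2<4L^2.
\end{equation}
Let $U=\nu^2+4\nu\coth2t+4$. Differentiating $\nu=S(b_z^2-L^2)/G$ and using \eqref{bg} gives $\nu'=\nu\sqrt{U+4/S^2}-2b_z\sqrt U$. Therefore, $\nu'$ has the sign of
\begin{equation}\label{sg}
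\nu^2-4L^2+\frac{4\nu^2}{S^2U}-\frac{4\nu G}S=\frac{4\nu}S\big(E(\nu)-G\big),
\end{equation}
where
$$E(\nu)=\frac S4\Big(\nu-\frac{4L^2}\nu\Big)+\frac1{S(\nu+4/\nu)+4\cosh2t}.$$

Suppose that the first inequality in \eqref{nu} fails at some point. Since $U>\nu^2$, \eqref{sg} is negative there. As $S$ increases, the failure persists for all larger $t$, with $\nu$ decreasing. Then $\Phi_n\to\infty$, which is impossible.

For the second inequality, let $(t_0,\infty)\subseteq(0,\infty)$ be the largest such interval on which $\Phi_n<1/4$. We have $dE/d\nu\geq S/4-S/16>0$. Hence, at a point of this interval where $\nu\geq2L$,
$$E(\nu)\geq E(2L)\geq\frac1{4(L\sinh2t+\cosh2t)}\geq\frac{e^{-2Lt}}4>G.$$
From such a point on, $\nu$ would increase. This gives $\Phi_n\to0$, which is again impossible. Thus, $\nu<2L$ on $(t_0,\infty)$. There, $\Phi_n$ is increasing and so stays below $1/2\pi<1/4$. It follows that $t_0=0$, and \eqref{nu} is proved.

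As observed in \cite{hr}, the recursions for $s_n$ and $\bar s_n$ coincide at $z=1/9$, and give $\bar s_n(1/9)=3^ns_n(1/9)\neq0$. Hence, $p_n(3)=1/3$ for all $n\in\mathbb Z$, and $\Phi_n(3)=1/9$. Since $\Phi_n$ is increasing, this proves the bounds on $\Phi_n$.

By \eqref{nu}, $0<2L-\nu<2/(LS^2)$. Integrating from $t$ to $\infty$, we find that
\begin{equation}\label{pb}
\exp\Big(\frac{1-\coth2t}L\Big)<\frac{\Phi_n(\zeta)}{\Phi_n(\infty)}<1.
\end{equation}
Thus, $\Phi_n(\zeta)\to1/2\pi$ for $\zeta>3$. The statements on the magnetizations, including \eqref{mzb}, follow from \eqref{bg} together with $0<\nu<2L$ and $0<G<e^{-2Lt}/2\pi$. \qed

\subsection{Proof of Theorem \ref{slt}}
Consider $b_x/L$, $b_y$ and $b_z/L$ as functions of $r=Lt$. By \eqref{bg} and the bounds on $\nu$ and $G$, they are bounded on compact subsets of $r>0$, uniformly in $n$. By \eqref{top}, so are their derivatives. Thus, each subsequence has a further subsequence that converges locally uniformly. Passing to the limit in \eqref{top}, we see that the limit has the form $(\sinh\varphi,-r\varphi',\cosh\varphi)$, where $\varphi\geq0$ and
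$$(r\varphi')'=r\sinh\varphi\cosh\varphi.$$
Moreover, \eqref{bg}, \eqref{nu} and \eqref{pb} give
$$\Big(1-\frac1{4r^2}\Big)e^{-1/(2r)}\leq2\pi re^{2r}\sinh^2\varphi\leq1.$$
Hence, $\varphi$ satisfies \eqref{p3}.

There is only one such function. Indeed, in terms of the modified Bessel functions, it solves
$$\varphi(r)=\frac{K_0(r)}\pi+\int_r^\infty\big(K_0(r)I_0(x)-I_0(r)K_0(x)\big)\Big(\frac{\sinh2\varphi(x)}2-\varphi(x)\Big)x\,dx.$$
For large $r_0$, the right-hand side is a contraction on the unit ball of the norm $\sup_{r\geq r_0}|\varphi(r)|/K_0(r)$. It follows that the whole sequence converges.

This gives the limits of the magnetizations, since $\gamma_y\to1/9$. Finally,
$$G=b_y^2\cosh^2t-b_x^2\sinh^2t\to r^2\big(\varphi'^2-\sinh^2\varphi\big),$$
and the factor $2\zeta^3(\zeta^2+3)/(\zeta^2-1)^2$ in \eqref{fpp} tends to $81/8$. \qed

\begin{thebibliography}{MTW}
\bibitem[B]{b} R.\ J.\ Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain. I}, Ann.\ Phys.\ 76 (1973), 1--24.
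\bibitem[BK]{bk} R.\ J.\ Baxter and S.\ B.\ Kelland, \emph{Spontaneous polarization of the eight-vertex model}, J.\ Phys.\ C 7 (1974), L403--L406.
\bibitem[BM1]{bm} V.\ V.\ Bazhanov and V.\ V.\ Mangazeev, \emph{Eight-vertex model and non-stationary Lam\'e equation}, J.\ Phys.\ A 38 (2005), L145--L153.
\bibitem[BM2]{bm1} V.\ V.\ Bazhanov and V.\ V.\ Mangazeev, \emph{The eight-vertex model and Painlev\'e VI}, J.\ Phys.\ A 39 (2006), 12235--12243.
\bibitem[BS]{bs} G.\ Bor and J.\ Segert, \emph{Symmetric instantons and the ADHM construction}, Comm.\ Math.\ Phys.\ 183 (1997), 183--203.
\bibitem[BH]{bh} S.\ Brasseur and C.\ Hagendorf, \emph{Sum rules for the supersymmetric eight-vertex model}, J.\ Stat.\ Mech.\ (2021), 023102.
\bibitem[C]{cy} J.\ Cao, S.\ Cui, W.-L.\ Yang, K.\ Shi and Y.\ Wang, \emph{Spin-$\frac12$ XYZ model revisit: general solutions via off-diagonal Bethe ansatz}, Nuclear Phys.\ B 886 (2014), 185--201.
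\bibitem[CV]{cv} S.\ Cecotti and C.\ Vafa, \emph{Topological--anti-topological fusion}, Nuclear Phys.\ B 367 (1991), 359--461.
\bibitem[FH1]{fh1} P.\ Fendley and C.\ Hagendorf, \emph{Exact and simple results for the XYZ and strongly interacting fermion chains}, J.\ Phys.\ A 43 (2010), 402004.
\bibitem[FH2]{fh2} P.\ Fendley and C.\ Hagendorf, \emph{Ground-state properties of a supersymmetric fermion chain}, J.\ Stat.\ Mech.\ (2011), P02014.
\bibitem[FS]{fs} P.\ Fendley and H.\ Saleur, \emph{$N=2$ supersymmetry, Painlev\'e III and exact scaling functions in 2D polymers}, Nuclear Phys.\ B 388 (1992), 609--626.
\bibitem[HF]{hf} C.\ Hagendorf and P.\ Fendley, \emph{The eight-vertex model and lattice supersymmetry}, J.\ Stat.\ Phys.\ 146 (2012), 1122--1155.
\bibitem[HL]{hl} C.\ Hagendorf and J.\ Li\'enardy, \emph{On the transfer matrix of the supersymmetric eight-vertex model. I. Periodic boundary conditions}, J.\ Stat.\ Mech.\ (2018), 033106.
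\bibitem[HR]{hr} C.\ Hagendorf and H.\ Rosengren, \emph{Nearest-neighbour correlation functions for the supersymmetric XYZ spin chain and Painlev\'e VI}, Comm.\ Math.\ Phys.\ 405 (2024), 97. Numbering refers to arXiv:2208.13533.
\bibitem[MB]{mb} V.\ V.\ Mangazeev and V.\ V.\ Bazhanov, \emph{The eight-vertex model and Painlev\'e VI equation II: eigenvector results}, J.\ Phys.\ A 43 (2010), 085206.
\bibitem[MTW]{mtw} B.\ M.\ McCoy, C.\ A.\ Tracy and T.\ T.\ Wu, \emph{Painlev\'e functions of the third kind}, J.\ Math.\ Phys.\ 18 (1977), 1058--1092.
\bibitem[Mu]{mu} R.\ Mu\~niz Manasliski, \emph{Isomonodromic deformations and $SU_2$-invariant instantons on $S^4$}, J.\ Geom.\ Phys.\ 59 (2009), 1036--1047.
\bibitem[R]{r} H.\ Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model: a summary}, Comm.\ Math.\ Phys.\ 340 (2015), 1143--1170.
\bibitem[Se]{se} J.\ Segert, \emph{Okamoto transformations relating equivariant instanton bundles via Painlev\'e VI}, arXiv:2103.06321.
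\bibitem[St1]{st} Yu.\ G.\ Stroganov, \emph{The importance of being odd}, J.\ Phys.\ A 34 (2001), L179--L185.
\bibitem[St2]{st2} Yu.\ G.\ Stroganov, \emph{XXZ spin chain with the asymmetry parameter $\Delta=-1/2$: evaluation of the simplest correlators}, Theor.\ Math.\ Phys.\ 129 (2001), 1596--1608.
\bibitem[ZJ]{zj} P.\ Zinn-Justin, \emph{Sum rule for the eight-vertex model on its combinatorial line}, in Symmetries, Integrable Systems and Representations, Springer, 2013, 599--637.
\end{thebibliography}
\end{document}
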